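\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\Cay}{{\sf Cay}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Circular embeddings]{Circular Embeddings of Graphs with Multiple Edges and of Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The circular (or strong) embedding conjecture asserts that every $2$-connected graph can be embedded in a surface so that each face is bounded by a cycle. We prove the conjecture for all graphs of edge-multiplicity at least $2$, and its orientable form for all graphs of edge-multiplicity at least $9$. No symmetry is assumed, and no bound on valency or genus. More precisely, every $2$-connected graph on $n$ vertices acquires a circular embedding when fewer than $3n$ suitable edges are doubled. The proof combines the cycle double cover theorem with a new theorem on cycle decompositions which controls all vertices at once, however large their valencies. For simple graphs the conjecture remains open in general. We prove it for all Cayley graphs, and reduce it for arc-transitive graphs to two of the eight types of quasiprimitive group.

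\medskip\noindent
{\it Keywords:} circular embeddings, graphs with multiple edges, cycle double covers, Cayley graphs, arc-transitive graphs.

\medskip\noindent
{\it Math. Subj. Class.:} 05C10, 05C38, 05C25, 20B25
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All graphs in this paper are finite. They may have parallel edges but, except in Section~\ref{s:pairings}, they have no loops. For a graph $\Gamma=(V,E)$ and $\alpha\in V$, we write $E(\alpha)$ for the set of edges incident with $\alpha$. We call $\Gamma$ \emph{$2$-connected} if it is connected, has at least three vertices, and has no cut vertex.

As in the work of Li, Praeger and Song~\cite{LPS}, the \emph{base graph} of $\Gamma$ is obtained by keeping one edge from each parallel class, and the \emph{$\lambda$-extender} $\Gamma^{(\lambda)}$ is obtained by replacing each edge by $\lambda$ parallel copies. To \emph{double} an edge is to add one edge parallel to it. We say that $\Gamma$ has \emph{edge-multiplicity at least $\lambda$} if any two adjacent vertices are joined by at least $\lambda$ edges.

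A \emph{cycle} is a connected subgraph in which each vertex is incident with exactly two edges. An embedding of $\Gamma$ in a closed surface is \emph{circular} if each face is an open disc bounded by a cycle. Such embeddings are also called \emph{strong} or \emph{closed $2$-cell} embeddings. Two parallel edges form a cycle and so may bound a face. This is the usual convention for the conjecture below, though in \cite{LPS} cycles have length at least $3$.

\subsection{Circular embeddings of extenders}

It is shown in \cite{LPS} that a vertex-rotary map with at least three vertices and three faces is circular precisely when the group acts faithfully on the set of vertices and faces. The examples given there show how sensitive this property is to the edge-multiplicity. Behind such results lies the question of which graphs have a circular embedding at all. The expected answer is one of the main open problems of topological graph theory, see \cite{Haggard,Jaeger,Oum}.

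\begin{conjecture}\label{conj}
Every $2$-connected graph has a circular embedding.
\end{conjecture}

Jaeger \cite{Jaeger} conjectured further that the surface can be chosen orientable. Conjecture~\ref{conj} is classical for planar graphs, and is known for graphs of small genus \cite{Zha} and for graphs with no $V_8$-minor \cite{RZ}. The orientable form is known for projective-planar cubic graphs \cite{EZ}. For cubic graphs, Conjecture~\ref{conj} is equivalent to the cycle double cover conjecture, which was proved in 2026 \cite{OpenAI,Oum}. That theorem does not settle the matter for larger valencies. The cycles of a double cover may fit together around a vertex in many separate discs, whereas a surface allows only one.

Our main result proves Conjecture~\ref{conj} for every edge-multiplicity greater than $1$.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a $2$-connected graph with $n$ vertices.
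\begin{enumerate}
\item[(a)] There is a set of fewer than $3n$ edges of $\Gamma$ whose doubling produces a graph with a circular embedding. If $\Gamma$ is simple, then this embedding can be chosen with all face lengths at least $3$.
\item[(b)] If $\Gamma$ has edge-multiplicity at least $2$, then $\Gamma$ has a circular embedding.
\end{enumerate}
In particular, $\Gamma^{(\lambda)}$ has a circular embedding for all $\lambda\geq2$.
\end{theorem}

\begin{theorem}\label{t:orient}
Every $2$-connected graph of edge-multiplicity at least $9$ has a circular embedding in an orientable surface.
\end{theorem}

Theorem~\ref{t:main} is a topological counterpart of the theorem of Bermond, Jackson and Jaeger \cite{BJJ} that the edges of a bridgeless graph can be covered exactly four times by cycles. We do not prove Conjecture~\ref{conj} for arbitrary simple graphs. The next result, which is the main step in our proofs, shows how close one can come without adding any edges. The \emph{link} of a family of cycles at a vertex $\alpha$ is the graph with vertex set $E(\alpha)$ in which each cycle through $\alpha$ contributes an edge joining its two edges at $\alpha$. Conjecture~\ref{conj} asks for a double cover by cycles in which all links are connected.

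\begin{theorem}\label{t:three}
Every $2$-connected graph has a family of cycles which covers each edge twice or not at all, and whose link at each vertex has at most three components.
\end{theorem}

An edge which is not covered is an isolated vertex in the links at both its ends, and so counts towards the three components. We prove Theorem~\ref{t:three} in Section~\ref{s:pairings}, and Theorems~\ref{t:main} and~\ref{t:orient} in Section~\ref{s:cons}.

\subsection{Symmetric graphs}

Circular embeddings lift to covers. Thus Theorem~\ref{t:main} also applies to many simple graphs, namely the connected covers of the graphs $\Gamma^{(\lambda)}$ with $\Gamma$ $2$-connected and $\lambda\geq2$. To treat symmetric graphs we need one more result. Cycle double covers of Cayley graphs were constructed by Hoffman, Locke and Meyerowitz \cite{HLM}, and we strengthen their result as follows.

\begin{theorem}\label{t:cayley}
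Every connected Cayley graph with at least three vertices has a circular embedding.
\end{theorem}

A permutation group is \emph{quasiprimitive} if all its nontrivial normal subgroups are transitive. Praeger \cite{Praeger} divided the finite quasiprimitive groups into eight types. Two of them are the almost simple type and the product action type.

\begin{corollary}\label{c:reduction}
Let $\Gamma$ be a connected graph with at least three vertices, and let $G\leq\Aut\Gamma$ be transitive on vertices and on edges. Suppose that $\Gamma$ has no circular embedding. Then $\Gamma$ is simple, and it covers a simple graph which has no circular embedding and on which $G$ induces a quasiprimitive group of almost simple or product action type. In particular, $G$ is insoluble.
\end{corollary}

Theorem~\ref{t:cayley} and Corollary~\ref{c:reduction} are proved in Section~\ref{s:cayley}.

\begin{remark}\label{r:credit}
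We comment on the sources of our methods. The proof of Theorem~\ref{t:three} removes cycles from $\Gamma^{(2)}$ a few at a time. Removable cycles are found by Thomason's lollipop argument \cite{Thomason}, applied to an independent set supplied by the theorem of Fleischner and Stiebitz \cite{FS}. Thomassen \cite{Thomassen} combined these two tools to find chords in longest cycles of cubic graphs. The counting in Lemma~\ref{l:switch} is that of Lov\'asz's theorem on hypergraph forests \cite{Lovasz}, and the splitting of vertices in Lemma~\ref{l:split} goes back to Kotzig \cite{Kotzig}. The cycle double cover theorem is used just once, in Construction~\ref{cons}. Theorems~\ref{t:three} and~\ref{t:cayley} do not depend on it.
\end{remark}

\section{Families of cycles and their links}\label{s:links}

A family $\calC$ of cycles of $\Gamma$ may contain repeated members. If $C\in\calC$ passes through $\alpha$, then the pair of edges of $C$ at $\alpha$ is a \emph{corner} of $\calC$. So the link $L_\alpha(\calC)$ has vertex set $E(\alpha)$ and has the corners at $\alpha$ as its edges. The valency of $e$ in $L_\alpha(\calC)$ is the number of times that $\calC$ covers $e$. We call $\calC$ a \emph{double cover} if this number is $2$ for every edge.

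\begin{theorem}[\cite{OpenAI}, see also \cite{Oum}]\label{t:cdc}
Every graph without bridges has a double cover by cycles.
\end{theorem}

The next two lemmas are standard.

\begin{lemma}\label{l:criterion}
Let $\calC$ be a double cover of a connected graph $\Gamma$ by cycles. Then $\calC$ is the family of face boundaries of a circular embedding if and only if all its links are connected. The surface is orientable if the cycles can be directed so that each edge is traversed once in each direction.
\end{lemma}

\begin{proof}
Attach a disc along each member of $\calC$. Each edge lies on two discs. A small neighbourhood of a vertex $\alpha$ is a cone over the $2$-valent graph $L_\alpha(\calC)$, and this is a disc exactly when the link is connected. Directions as in the statement orient the discs coherently.
\end{proof}

A graph $\Gamma$ \emph{covers} a graph $\Sigma$ if there is a homomorphism from $\Gamma$ onto $\Sigma$ which maps each set $E(\alpha)$ bijectively onto the set of edges at the image of $\alpha$.

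\begin{lemma}\label{l:easy}
Let $\Gamma$ be a connected graph.
\begin{enumerate}
\item[(a)] If $\Gamma$ has a circular embedding, then doubling an edge gives a graph with a circular embedding in the same surface.
\item[(b)] If $\Gamma$ covers a graph which has a circular embedding, then $\Gamma$ has a circular embedding.
\item[(c)] If $E$ is the disjoint union of $j\geq2$ perfect matchings, then $\Gamma$ has a circular embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), draw the new edge beside the old one, creating a face of length $2$. For (b), the preimage of a face boundary is a disjoint union of cycles, and all these cycles form a double cover with the same links as before. For (c), let the matchings be $M_i$ for $i\in\mathbb Z_j$, and take the cycles of $M_i\cup M_{i+1}$ for each $i$. Then each link is a $j$-cycle.
\end{proof}

The following lemma explains why parallel edges help. The sheets meeting along an edge can be paired in different ways without changing the vertices on any cycle.

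\begin{lemma}\label{l:split}
Let $\Gamma$ be connected, and let $\calC$ be a family of cycles which covers each edge two or four times and has connected links. Then doubling the edges which are covered four times produces a graph with a circular embedding. Its face boundaries project onto the members of $\calC$.
\end{lemma}

\begin{proof}
Let $e$ be an edge with ends $\alpha,\beta$ which lies on four members $C_1,\dots,C_4$ of $\calC$. There are three ways to divide these into two pairs. Given one of them, replace $e$ by two parallel edges and route one pair of cycles along each. In each of $L_\alpha(\calC)$ and $L_\beta(\calC)$ this splits the vertex $e$ into two vertices of valency $2$, and all other links are unchanged.

We claim that at most one of the three divisions disconnects $L_\alpha(\calC)$. Suppose that $\{C_1,C_2\},\{C_3,C_4\}$ does so. Then the two new vertices lie in different components. All valencies are even, so each new vertex lies on a cycle of its component. Hence $L_\alpha(\calC)-e$ contains a path between the far ends of the corners of $C_1$ and $C_2$. For each of the other two divisions, this path connects the two new vertices, proving the claim.

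The same holds at $\beta$, so some division keeps both links connected. Repeat this for each edge covered four times, and apply Lemma~\ref{l:criterion}.
\end{proof}

\section{Pairings and cycle decompositions}\label{s:pairings}

In this section $H$ is a graph without isolated vertices in which loops are allowed, and a loop counts as a cycle. Each edge consists of two \emph{half-edges}, and we regard a corner as a pair of half-edges. A \emph{cycle decomposition} of $H$ is a family of cycles covering each edge exactly once.

\begin{definition}\label{d:pairing}
A \emph{pairing} $P$ of $H$ is a partition of the half-edges at each vertex into pairs, called \emph{passages}. For a family $\calD$ of edge-disjoint cycles of $H$, let $\Lambda(P,\calD)$ be the $2$-valent graph whose vertices are the half-edges of $H$, and whose edges are
\begin{enumerate}
\item[(i)] the passages of $P$,
\item[(ii)] the corners of $\calD$, and
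\item[(iii)] the edges of $H$ not used by $\calD$, each joining its two halves.
\end{enumerate}
The cycles of $\Lambda(P,\emptyset)$ are the \emph{tours} of $P$. We view them as closed trails which partition the edges of $H$. A vertex of $H$ is \emph{private} if it lies on only one tour, and \emph{shared} otherwise.

If $\calD$ is a cycle decomposition, then each cycle of $\Lambda(P,\calD)$ consists of half-edges at a single vertex. We write $c_\alpha(P,\calD)$ for the number of these cycles at $\alpha$.
\end{definition}

The following condition takes the place of $2$-connectivity.

\begin{hypothesis}\label{hyp}
Whenever two tours $K,K'$ of $P$ pass through a vertex $\alpha$, there is a sequence of tours from $K$ to $K'$ in which consecutive tours have a common vertex other than $\alpha$.
\end{hypothesis}

\begin{proposition}\label{p:decomp}
If $(H,P)$ satisfies Hypothesis~$\ref{hyp}$, then $H$ has a cycle decomposition $\calD$ such that $c_\alpha(P,\calD)\leq2$ for each private vertex $\alpha$, and $c_\alpha(P,\calD)\leq3$ for each shared vertex $\alpha$.
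\end{proposition}

We prove this by induction, with the help of three lemmas. Call $(H',P')$ a \emph{fusion} of $(H,P)$ if $H'$ has the same vertices as $H$, and the tours of $P$ can be partitioned into classes, one for each tour of $P'$, so that the vertices on a tour of $P'$ are precisely those on the tours in its class. Clearly a fusion inherits Hypothesis~\ref{hyp}, and private vertices remain private.

\begin{lemma}\label{l:switch}
Suppose that $H$ is non-empty and that $P$ has at least as many shared vertices as tours. Then there are a set $Y$ of shared vertices and a pairing $P'$ of $H$ such that
\begin{enumerate}
\item[(a)] $(H,P')$ is a fusion of $(H,P)$ with fewer tours, and all vertices in $Y$ are private for $P'$;
\item[(b)] $P'$ agrees with $P$ at the vertices outside $Y$, and $c_\alpha(P,\calD)\leq c_\alpha(P',\calD)+1$ for each $\alpha\in Y$ and each cycle decomposition $\calD$.
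\end{enumerate}
\end{lemma}

\begin{proof}
For a set $Y$ of shared vertices, let $N(Y)$ be the set of tours meeting $Y$. Choose $Y$ minimal subject to being non-empty with $|N(Y)|\leq|Y|+1$. This is possible since the set of all shared vertices qualifies. Each shared vertex lies on at least two tours, so minimality gives
\[
|N(Y_1)|\geq|Y_1|+1\quad\mbox{for all non-empty $Y_1\subseteq Y$},
\]
with equality for $Y_1=Y$. Fix $K_0\in N(Y)$. By Hall's theorem there is a bijection $\alpha\mapsto K_\alpha$ from $Y$ to $N(Y)\setminus\{K_0\}$ such that $\alpha$ lies on $K_\alpha$.

We list $Y$ as $\alpha_1,\alpha_2,\dots$ so that each $\alpha_i$ lies on one of $K_0,K_{\alpha_1},\dots,K_{\alpha_{i-1}}$. This can be done one vertex at a time: if $Y_1$ is the set of vertices not yet listed, then $N(Y_1)$ contains a tour which is not of the form $K_\alpha$ with $\alpha\in Y_1$.

Now merge the tours in this order. Suppose that $K_0,K_{\alpha_1},\dots,K_{\alpha_{i-1}}$ have been merged into one tour. At $\alpha_i$ take a passage of this tour and a passage of $K_{\alpha_i}$, and pair their four half-edges differently. This merges the two tours. At the end all tours of $N(Y)$ have been merged, so (a) holds.

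Exactly two passages have been changed at each vertex of $Y$. Deleting two edges from a $2$-valent graph increases the number of components by at most one, and adding edges does not increase it. This proves (b).
\end{proof}

The second lemma uses the following theorem of Fleischner and Stiebitz.

\begin{theorem}[\cite{FS}]\label{t:FS}
If $3k$ points on a circle are partitioned into triples, then the points can be coloured with three colours so that neighbouring points have different colours and each triple receives all three colours.
\end{theorem}

\begin{lemma}\label{l:lollipop}
Assume Hypothesis~$\ref{hyp}$, and suppose that each private vertex has at least three passages. Let $K$ be a tour. Then there is a non-empty proper subset $R$ of the edges of $K$ with the following properties.
\begin{enumerate}
\item[(a)] $R$ is the edge-disjoint union of some cycles, all of whose vertices are private, and at most one trail $W$. The ends of $W$ are shared vertices, possibly equal, and its inner vertices are distinct private vertices.
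\item[(b)] The following together form a single cycle on the set of half-edges of $K$: the passages of $K$, the edges of $K$ outside $R$, the corners of the cycles in {\rm(a)}, and, if $W$ is present, the corners of $W$ at its inner vertices and the pair of end half-edges of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $K$ as a cyclic sequence of passages, and call a passage \emph{terminal} if it is at a shared vertex. If $K$ has a shared vertex, then it has a second one by Hypothesis~\ref{hyp}. So in all cases $K$ has at least two passages.

\smallskip\noindent
\emph{Step $1$: an independent set of passages.} Choose three passages at each private vertex of $K$, and colour the chosen passages by Theorem~\ref{t:FS}. If $K$ has no terminal passage, let $S$ be a colour class and choose $s_0\in S$. Otherwise let $s_0$ be a terminal passage. Take a colour which appears on neither of the chosen passages nearest to $s_0$ on its two sides, and let $S$ consist of $s_0$ and this colour class. (If $K$ has no private vertex, then $S=\{s_0\}$.)

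No two consecutive passages of $K$ lie in $S$, and $S$ has exactly one member at each private vertex of $K$. For a passage $p\notin S$ of $K$, define $\sigma(p)=s_0$ if $p$ is terminal, and otherwise let $\sigma(p)$ be the member of $S$ at the same vertex as $p$.

\smallskip\noindent
\emph{Step $2$: an auxiliary graph.} Each edge of $K$ has at most one half in a member of $S$. If it has one, we call its other half a \emph{head}. The members of $S$ divide $K$ into $|S|$ intervals, and the two ends of each interval are heads. Let $A$ be the graph whose vertices are the heads and the members of $S$, with the following edges:
\begin{itemize}
\item an \emph{interval edge} joining the two heads of each interval;
\item an \emph{old edge} from each head $h$ to the member of $S$ containing the other half of its edge;
\item a \emph{new edge} from each head $h$ to $\sigma(p)$, where $p$ is the passage containing $h$.
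\end{itemize}
The old edge and the new edge at a head may be parallel. The old edges and interval edges form a Hamilton cycle of $A$. Fix an old edge $f_0$ at $s_0$.

We claim that the number of Hamilton cycles of $A$ containing $f_0$ and all interval edges is even. Consider the Hamilton paths which start at $s_0$ with the edge $f_0$ and contain all interval edges. Along such a path, members of $S$ alternate with interval edges. There are equally many of each, so the path ends with an interval edge, at a head $h$ say. The two other edges at $h$ are not on the path, and both lead to $S$. Hence the number of pairs
\[
(\mbox{such a path},\ \mbox{an unused edge at its last vertex})
\]
is even. Suppose that the unused edge leads to $s\neq s_0$. Add it to the path and delete the edge which followed $s$. The result is a different path of the same kind, and the deleted edge is an unused edge from its last vertex to $s$. This defines a fixed-point-free involution on the pairs whose edge does not lead to $s_0$. The remaining pairs correspond bijectively to the Hamilton cycles in question, proving the claim.

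So there is such a Hamilton cycle $Z$ which contains a new edge. At each head, $Z$ contains exactly one of the old edge and the new edge.

\smallskip\noindent
\emph{Step $3$: the set $R$.} Let $R$ consist of the edges of $K$ corresponding to the old edges not in $Z$. Then $R$ is non-empty, and it omits the edge corresponding to $f_0$. Direct each edge of $R$ towards its head. For $s\in S$, the number of edges of $R$ leaving $s$ equals the number of new edges of $Z$ at $s$. This in turn is the number of edges of $R$ whose heads lie in passages $p$ with $\sigma(p)=s$. For $s=s_0$ the number is at most $1$, since $Z$ contains $f_0$.

Identify all shared vertices of $K$ to a single vertex. Then $R$ becomes a directed graph in which in-valency equals out-valency at each vertex, and both are at most $1$ at the identified vertex. Decompose it into directed cycles. At most one of them passes through the identified vertex, and that one gives the trail $W$. This proves (a).

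Each corner listed in (b), and also the pair of end half-edges of $W$, joins the head $h$ of an edge of $R$ to a half-edge of some $s\in S$ whose edge lies in $R$. Here $hs$ is a new edge of $Z$, and this is a bijection onto the set of new edges of $Z$. Now replace each interval edge of $Z$ by its interval, each $s\in S$ by the edge of $\Lambda(P,\emptyset)$ joining its two half-edges, each old edge by the corresponding edge of $K$, and each new edge by the corresponding pair of half-edges. This turns the cycle $Z$ into the graph described in (b).
\end{proof}

\begin{lemma}\label{l:remove}
Assume Hypothesis~$\ref{hyp}$. Suppose that each private vertex has at least three passages, and that there are fewer shared vertices than tours. Then there are a non-empty family $\calD_0$ of edge-disjoint cycles, and a pairing $P'$ of the graph $H'$ obtained by deleting their edges, such that $(H',P')$ is a fusion of $(H,P)$ and
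\[
c_\alpha(P,\calD_0\cup\calD')=c_\alpha(P',\calD')
\]
for all vertices $\alpha$ and all cycle decompositions $\calD'$ of $H'$.
\end{lemma}

\begin{proof}
We first find a non-empty family $\calD_0$ such that
\begin{enumerate}
\item[(i)] the half-edges of each tour all lie on one cycle of $\Lambda(P,\calD_0)$, and
\item[(ii)] each cycle of $\Lambda(P,\calD_0)$ contains an edge of $H$ not used by $\calD_0$.
\end{enumerate}
Apply Lemma~\ref{l:lollipop} to each tour $K$, obtaining a set $R_K$ and possibly a trail $W_K$. If for some $K$ the trail is absent or has equal ends, then $R_K$ is a union of cycles. Taking these as $\calD_0$ gives (i) and (ii).

Otherwise each $W_K$ is a path between two distinct shared vertices. Form a graph on the shared vertices with one edge for each $K$, joining the ends of $W_K$. It has more edges than vertices, so it contains a cycle, given by tours $K_1,\dots,K_r$ say. The inner vertices of the paths $W_{K_1},\dots,W_{K_r}$ are private to different tours, so these paths together form a cycle of $H$. Let $\calD_0$ consist of this cycle and the cycles in the decompositions of $R_{K_1},\dots,R_{K_r}$. By Lemma~\ref{l:lollipop}(b), the half-edges of $K_i$ form a path in $\Lambda(P,\calD_0)$ between the end half-edges of $W_{K_i}$. The corners at the $r$ shared vertices join these paths into a single cycle. The other tours are unchanged. So (i) holds, and (ii) holds because each $R_{K_i}$ is a proper subset of the edges of $K_i$.

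By (ii), the passages and the corners of $\calD_0$ at a vertex $\alpha$ form disjoint paths, and no cycles. The ends of these paths are exactly the half-edges of $H'$ at $\alpha$. Let $P'$ pair the two ends of each path. The tours of $P'$ then correspond to the cycles of $\Lambda(P,\calD_0)$, so by (i) we have a fusion. The displayed equality holds because replacing a path by an edge does not change the number of cycles.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{p:decomp}$]
We use induction on the number of edges and, subject to this, on the number of tours. We may assume that $H$ is non-empty.

Suppose first that some private vertex $\alpha$ has at most two passages. Then $c_\alpha(P,\calD)\leq2$ for every cycle decomposition $\calD$. If the tour through $\alpha$ has no other vertex, then it consists of loops and forms a component of $H$. We take these loops as cycles and apply induction to the rest of $H$.

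Otherwise remove $\alpha$ by suppressing its passages, that is, by joining the two edges of each passage into one edge. The resulting graph has fewer edges. Its tours are the old tours with $\alpha$ omitted, and Hypothesis~\ref{hyp} still holds since $\alpha$ was private. By induction it has a decomposition as required. In $H$ the cycles of this decomposition become closed trails which repeat no vertex, except that one of them may pass twice through $\alpha$. If so, we split it at $\alpha$ into two cycles. No corner at any other vertex changes, so the resulting decomposition of $H$ has the required properties.

We may now assume that each private vertex has at least three passages. Suppose that there are at least as many shared vertices as tours. Apply Lemma~\ref{l:switch}, and let $\calD$ be the decomposition given by induction for $(H,P')$. Each $\alpha\in Y$ is shared for $P$ and private for $P'$, and $c_\alpha(P,\calD)\leq2+1$. At all other vertices $c_\alpha(P,\calD)=c_\alpha(P',\calD)$, and private vertices have remained private. So $\calD$ is as required.

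Finally, if there are fewer shared vertices than tours, then we apply Lemma~\ref{l:remove} and induction, and take $\calD=\calD_0\cup\calD'$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:three}$]
Let $\Gamma$ be $2$-connected, let $H=\Gamma^{(2)}$, and let $P$ pair the two copies of each edge at each of its ends. The tours correspond to the edges of $\Gamma$. Hypothesis~\ref{hyp} holds because $\Gamma-\alpha$ is connected for each $\alpha$.

Let $\calD$ be given by Proposition~\ref{p:decomp}. Each member of $\calD$ either consists of the two copies of one edge, or projects bijectively onto a cycle of $\Gamma$. Discard the members of the first kind, and let $\calC$ be the family of projections of the others. Then $\calC$ covers each edge twice or not at all. The link $L_\alpha(\calC)$ is obtained from the part of $\Lambda(P,\calD)$ at $\alpha$ by contracting the passages and deleting loops. It therefore has $c_\alpha(P,\calD)\leq3$ components.
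\end{proof}

\section{General constructions of circular embeddings}\label{s:cons}

\subsection{Construction of circular embeddings}

We use a second family of cycles to connect the components of the links in Theorem~\ref{t:three}.

\begin{construction}\label{cons}
Let $\Gamma$ be a $2$-connected graph with $n$ vertices, and let $\calC_1$ be a family as in Theorem~\ref{t:three}. Call the vertex sets of the components of $L_\alpha(\calC_1)$ the \emph{classes} at $\alpha$. Define a graph $\Gamma^*$ as follows. For each vertex $\alpha$ with at least two classes, and each class $A$ at $\alpha$, add a vertex $\alpha_A$, join it to $\alpha$ by a new edge called a \emph{spoke}, and make the edges in $A$ end at $\alpha_A$ instead of $\alpha$.

Let $\Gamma_0$ be a bridgeless subgraph of $\Gamma^*$ which contains all the spokes and fewer than $3n$ other edges. We prove below that one exists. By Theorem~\ref{t:cdc}, $\Gamma_0$ has a double cover $\calC_0$ by cycles. Contracting the spokes turns each member of $\calC_0$ into a subgraph of $\Gamma$ with all valencies even. Decompose each of these subgraphs into cycles, and let $\calC_2$ be the family of all the cycles obtained.
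\end{construction}

\begin{proposition}\label{p:cons}
The subgraph $\Gamma_0$ in Construction~$\ref{cons}$ exists. The family $\calC=\calC_1\cup\calC_2$ has the following properties.
\begin{enumerate}
\item[(a)] It covers each edge of $\Gamma$ two or four times, and it covers fewer than $3n$ edges four times.
\item[(b)] All its links are connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a spoke $\alpha\alpha_A$. As $\Gamma$ is $2$-connected, some cycle of $\Gamma$ contains an edge of $A$ and an edge of $E(\alpha)\setminus A$. This cycle lifts to a cycle of $\Gamma^*$ through the spoke.

The spokes form a forest. Extend it to a spanning tree $T$ of $\Gamma^*$, which has $n-1$ further edges. Since no spoke is a bridge, each spoke lies on a fundamental cycle of $T$. A cycle containing one spoke at $\alpha$ contains two, and there are at most three. So at most two fundamental cycles suffice to cover the spokes at $\alpha$. Let $\Gamma_0$ be the union of these cycles over all $\alpha$. It is bridgeless, and it has at most $(n-1)+2n$ edges which are not spokes.

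(a) The family $\calC_2$ covers twice each edge of $\Gamma$ which lies in $\Gamma_0$, and covers no other edge. Suppose that $e\in E(\alpha)$ is not covered by $\calC_1$. Then $A=\{e\}$ is a class at $\alpha$, and it is not the only one. The vertex $\alpha_A$ has valency $2$ in $\Gamma^*$ and its spoke lies in the bridgeless graph $\Gamma_0$. So $e$ lies in $\Gamma_0$. This proves (a).

(b) Suppose that $L_\alpha(\calC)$ is disconnected. Its components are unions of classes, and there are at most three classes. Hence some component consists of a single class $A$. Some member of $\calC_0$ contains the spoke $\alpha\alpha_A$, and so contains exactly one edge of $A$. One of the cycles of $\calC_2$ derived from it therefore has a corner joining $A$ to $E(\alpha)\setminus A$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:main}$]
Part (a) follows from Proposition~\ref{p:cons} and Lemma~\ref{l:split}. The face boundaries project onto cycles of $\Gamma$, so they have length at least $3$ if $\Gamma$ is simple. For part (b), apply part (a) to the base graph of $\Gamma$, and then add the missing parallel edges by Lemma~\ref{l:easy}(a).
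\end{proof}

\subsection{Construction of orientable circular embeddings}

Here we compose permutations from right to left. An \emph{oriented cover} of a graph is a family of directed cycles, each of length at least $3$, which traverses each edge exactly once in each direction. It defines a permutation $\rho_\alpha$ of $E(\alpha)$: the cycle which enters $\alpha$ along $e$ leaves along $\rho_\alpha(e)$. By Lemma~\ref{l:criterion}, an oriented cover of a connected graph gives an orientable circular embedding if each $\rho_\alpha$ has a single orbit.

Let $\Pi$ be a set of parallel edges with ends $\alpha,\beta$, and let $\pi$ be a permutation of $\Pi$. To \emph{reroute by $\pi$} is to make each cycle which runs from $\alpha$ to $\beta$ along an edge $e\in\Pi$ run along $\pi(e)$ instead. The result is again an oriented cover. The permutations $\rho_\alpha$ and $\rho_\beta$ become $\pi\rho_\alpha$ and $\rho_\beta\pi^{-1}$, and the others are unchanged.

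\begin{lemma}\label{l:reroute}
Suppose that each of $\rho_\alpha$ and $\rho_\beta$ has an odd number of orbits, and that all these orbits meet $\Pi$. Then after a suitable rerouting on $\Pi$, each of them has a single orbit.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the permutations of $\Pi$ which send an edge to its first return to $\Pi$ under $\rho_\alpha$ and $\rho_\beta$, respectively. Each has an odd number of cycles, so $ba$ is even. Every even permutation of $\Pi$ is a product of two cycles of length $|\Pi|$, see \cite{Bertram}. So write $ba=c_2c_1$ with $c_1,c_2$ such cycles, and reroute by $\pi=c_1a^{-1}$. The first return permutations become $\pi a=c_1$ and $b\pi^{-1}=c_2$, and all orbits still meet $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:orient}$]
Let $\Sigma$ be a simple $2$-connected graph with $n$ vertices. By Lemma~\ref{l:easy}(a), it suffices to find an orientable circular embedding of a graph with base graph $\Sigma$ in which each parallel class has size at most $9$. Let $\Delta$ be the graph obtained from $\Sigma$ in Theorem~\ref{t:main}(a), with its circular embedding.

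Take each face boundary with both directions. For an edge $e$ of $\Delta$ on the faces $C$ and $C'$, let one copy of $e$ carry $C$ forwards and $C'$ backwards, and let a second copy carry $C'$ forwards and $C$ backwards. This gives an oriented cover of $\Delta^{(2)}$ in which each $\rho_\alpha$ has two orbits, each going once round the link. Two edge-disjoint copies of it give an oriented cover of $\Delta^{(4)}$, in which each edge has a \emph{twin} in the other copy. Now each $\rho_\alpha$ has four orbits, and each of them meets every parallel class at $\alpha$.

If $n$ is even, let $\Theta$ be empty. If $n$ is odd, let $\Theta$ be a subgraph of $\Sigma$ of odd order which is either a cycle or a union of three internally disjoint paths with common ends. To see that this exists, take an ear decomposition of $\Sigma$. Either the first cycle is odd, or some ear has an odd number of inner vertices. In the latter case the preceding $2$-connected subgraph has a cycle through the ends of this ear, and we take this cycle, with or without the ear. Add a new copy of each edge of $\Theta$, and cover these new edges by the coherently directed faces of a planar embedding of $\Theta$. This adds one orbit at each vertex of $\Theta$. Each parallel class now has size at most $9$.

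The number of vertices outside $\Theta$ is even. As $\Sigma$ is connected, it has a set $J$ of edges such that the vertices incident with an odd number of edges of $J$ are exactly those outside $\Theta$. For each edge of $J$, reroute by the transposition of one pair of twins in its parallel class. Each such step changes the number of orbits at both ends by one. So afterwards every $\rho_\alpha$ has an odd number of orbits. The permutation which $\rho_\alpha$ induces on pairs of twins has not changed. Hence each orbit on the edges of $\Delta^{(4)}$ still meets every parallel class at $\alpha$.

Order the vertices as $\alpha_1,\dots,\alpha_n$ so that each $\alpha_i$ with $i\geq2$ is joined to an earlier vertex by an edge $e_i$ of $\Sigma$. We do this with the vertices of $\Theta$ first, and with $e_i$ in $\Theta$ for these vertices. Then every orbit at $\alpha_i$ meets the parallel class $\Pi_i$ of $e_i$, and every orbit at $\alpha_1$ meets $\Pi_2$. Apply Lemma~\ref{l:reroute} to $\Pi_2,\dots,\Pi_n$ in turn. The lemma applies at step $i$ because $\rho_{\alpha_i}$ has not been altered by the earlier steps and, if $i>2$, the earlier end of $e_i$ already has a single orbit. At the end every $\rho_\alpha$ has a single orbit, as required.
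\end{proof}

\section{Cayley graphs and normal quotients}\label{s:cayley}

Let $G$ be a finite group, and let $S=S^{-1}$ be a subset of $G\setminus\{1\}$. The Cayley graph $\Cay(G,S)$ is the simple graph with vertex set $G$ and edges $\{g,gs\}$ for $g\in G$ and $s\in S$. For $s\ne1$, let $F_s$ be the set of edges $\{g,gs\}$ with $g\in G$. This is a perfect matching if $|s|=2$, and a $2$-factor if $|s|\geq3$. A cycle \emph{alternates} between two sets of edges if its edges lie alternately in one and the other.

We use the following fact about the \emph{$I$-graphs}. These are the cubic graphs with vertices $u_i,w_i$ for $i\in\mathbb Z_m$ and edges $u_iw_i$, $u_iu_{i+a}$, $w_iw_{i+b}$, where $2a,2b\neq0$ in $\mathbb Z_m$. \emph{Every connected $I$-graph other than the Petersen graph has a proper $3$-edge-colouring.} For generalised Petersen graphs this is the theorem of Castagna and Prins \cite{CP}, and all other connected $I$-graphs are Hamiltonian by \cite{BP}.

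\begin{lemma}\label{l:st}
Let $s,t\in G$ have order at least $3$, with $t\neq s^{\pm1}$ and $|\gen{s,t}|\neq5$. Then $F_s\cup F_t$ can be decomposed into cycles which alternate between $F_s$ and $F_t$.
\end{lemma}

\begin{proof}
For each left coset $g\gen{st}$, take the closed walk $g,gs,gst,gsts,\dots$. These walks use each edge of $F_s\cup F_t$ exactly once. The vertices of the walk from $g$ are the elements of $g\gen{st}$ and $g\gen{st}s$. So the walks are cycles unless $s\in\gen{st}$.

In that case $\gen{s,t}$ is cyclic. Working in one coset at a time, we may assume that it equals $G$. Split each vertex $g$ into a vertex $u_g$ carrying its two edges of $F_s$ and a vertex $w_g$ carrying its two edges of $F_t$, and join $u_g$ to $w_g$. The result is a connected $I$-graph. It is not the Petersen graph since $|G|\neq5$, so it has a proper $3$-edge-colouring. At each $g$, the two edges of $F_s$ receive the same two colours as the two edges of $F_t$. Hence each colour class of $F_s\cup F_t$ is a disjoint union of alternating cycles.
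\end{proof}

\begin{lemma}\label{l:sxy}
Let $s\in G$ have order at least $3$, and let $x,y\in G$ be involutions, possibly equal. Then there is a family of cycles in $F_s\cup F_x\cup F_y$ with exactly two corners at each vertex, one joining an edge of $F_s$ to the edge of $F_x$, and the other joining the second edge of $F_s$ to the edge of $F_y$.
\end{lemma}

\begin{proof}
Put $y'=sys^{-1}$, $D=\gen{y',x}$ and $Q=\gen{y'x}$. Then $D$ is the disjoint union of $Q$ and $Qy'$, and all elements of $Qy'$ are involutions.

Suppose that $s\notin D$. For each left coset $gD$, take the closed walk which starts at $g$ and multiplies successively by $s,y,s^{-1},x$, repeated $|Q|$ times. It visits each element of the four disjoint sets $gQ$, $gQs$, $gQy's$, $gQy'$ once, and so is a cycle. At each vertex $h\in gD$ it has the corner formed by the edges to $hs$ and $hx$. At each vertex $h\in gDs$ it has the corner formed by the edges to $hs^{-1}$ and $hy$. Both the sets $gD$ and the sets $gDs$ partition $G$, so this family is as required.

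Now suppose that $s\in D$. Then $s\in Q$, the elements $x,y$ lie in $D\setminus Q$ and invert $s$, and $D=\gen{s,x,y}$. If $x=y$, take the $4$-cycles $(g,gs,gsx,gx)$, one for each left coset $g\gen{sx}$.

If $x\neq y$, define permutations $\sigma,\tau$ of $D$ by
\[
\sigma(g)=\begin{cases}gs&\mbox{if }g\in Q,\\ gs^{-1}&\mbox{if }g\notin Q,\end{cases}
\qquad
\tau(g)=\begin{cases}gx&\mbox{if }g\in Q,\\ gy&\mbox{if }g\notin Q.\end{cases}
\]
They commute, because $x$ and $y$ invert $s$. On $D$, the edges $\{g,\sigma(g)\}$ are those of $F_s$, and the edges $\{g,\tau(g)\}$ are those of $F_x\cup F_y$. So $\gen{\sigma,\tau}$ is abelian and transitive on $D$, hence regular. The simple $4$-valent graph $F_s\cup F_x\cup F_y$ on $D$ is therefore the Cayley graph of $\gen{\sigma,\tau}$ with respect to $\sigma^{\pm1},\tau^{\pm1}$. This group has even order, so Lemma~\ref{l:st} decomposes the graph into cycles which alternate between $F_s$ and $F_x\cup F_y$. Their translates to all left cosets of $D$ form the required family.
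\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:cayley}$]
Let $\Gamma=\Cay(G,S)$ be connected with $|G|\geq3$. Write
\[
S=\{s_1^{\pm1},\dots,s_r^{\pm1}\}\cup\{x_1,\dots,x_j\},
\]
where the listed elements are distinct, $|s_i|\geq3$ and $|x_i|=2$. If $r=0$, then $j\geq2$ and Lemma~\ref{l:easy}(c) applies. So assume that $r\geq1$. We first construct a family $\calC$ of cycles such that
\begin{itemize}
\item[$(*)$] at each vertex, the corners of $\calC$ form a path through all $2r$ edges of $F_{s_1}\cup\dots\cup F_{s_r}$, whose ends are the two edges of $F_{s_r}$.
\end{itemize}

Call a pair $\{s_i,s_k\}$ \emph{exceptional} if it generates a group of order $5$. The exceptional pairs are pairwise disjoint. So, unless $r=2$ and $\{s_1,s_2\}$ is exceptional, we can order the $s_i$ so that no two consecutive ones form an exceptional pair. Let $\calC$ then consist of the cycles of $F_{s_1}$, together with a decomposition of $F_{s_i}\cup F_{s_{i+1}}$ as in Lemma~\ref{l:st} for each $i<r$. At each vertex, the cycles of $F_{s_1}$ give a path of length one in the link, and each decomposition in turn extends this path at both ends. Thus $(*)$ holds.

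In the remaining case we may assume that $s_1=s$ and $s_2=s^2$, with $|s|=5$. Let $\calC$ consist of the triangles $(g,gs,gs^2)$ for $g\in G$. The corners at $g$ form a path through the edges to $gs^2$, $gs$, $gs^{-1}$, $gs^{-2}$, in this order. So $(*)$ holds again.

It remains to close up the links. If $j=0$, add the cycles of $F_{s_r}$. If $j\geq1$, add the family given by Lemma~\ref{l:sxy} for $(s_r,x_1,x_j)$, and the cycles of $F_{x_i}\cup F_{x_{i+1}}$ for $1\leq i<j$. In both cases the link at each vertex becomes a single cycle through all the edges at that vertex. The result follows from Lemma~\ref{l:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{c:reduction}$]
Let $N$ be maximal among the normal subgroups of $G$ which are intransitive on vertices. As $\Gamma$ is connected and $G$ is edge-transitive, no edge lies within an $N$-orbit. Let $\Sigma$ be the simple graph whose vertices are the $N$-orbits, two of them being adjacent when some edge joins them.

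The $N$-orbits have equal size. So the edges between two adjacent orbits form a regular bipartite graph, and by edge-transitivity its valency $\lambda$ is the same for all adjacent pairs. By K\"onig's theorem it is a disjoint union of $\lambda$ perfect matchings. Hence $\Gamma$ covers $\Sigma^{(\lambda)}$.

If $\Sigma$ had only two vertices, then $\lambda\geq2$ and Lemma~\ref{l:easy}(c) would give a circular embedding of $\Gamma$. So $\Sigma$ is a connected vertex-transitive graph with at least three vertices, and is therefore $2$-connected. By Theorem~\ref{t:main} and Lemma~\ref{l:easy}(b) we must have $\lambda=1$. Thus $\Gamma$ is simple and covers $\Sigma$, and $\Sigma$ has no circular embedding.

By the maximality of $N$, the group $G/N$ acts faithfully and quasiprimitively on the vertices of $\Sigma$. By Theorem~\ref{t:cayley}, $\Sigma$ is not a Cayley graph, so $G/N$ has no regular subgroup. We now use the classification in \cite{Praeger}. Groups of the three holomorph types and of twisted wreath type have a regular normal subgroup. For the two diagonal types, the stabiliser in the socle is a product of diagonal subgroups, and omitting from the socle one simple factor for each diagonal subgroup leaves a regular subgroup. So $G/N$ is of almost simple or product action type. Groups of these types are insoluble.
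\end{proof}

\begin{thebibliography}{99}

\bibitem{BJJ} J.-C. Bermond, B. Jackson and F. Jaeger, Shortest coverings of graphs with cycles, \emph{J. Combin. Theory Ser. B} 35 (1983), 297--308.

\bibitem{Bertram} E. Bertram, Even permutations as a product of two conjugate cycles, \emph{J. Combin. Theory Ser. A} 12 (1972), 368--380.

\bibitem{BP} S. Bonvicini and T. Pisanski, A novel characterization of cubic Hamiltonian graphs via the associated quartic graphs, \emph{Ars Math. Contemp.} 12 (2017), 1--24.

\bibitem{CP} F. Castagna and G. Prins, Every generalized Petersen graph has a Tait coloring, \emph{Pacific J. Math.} 40 (1972), 53--58.

\bibitem{EZ} M. N. Ellingham and X. Zha, Orientable embeddings and orientable cycle double covers of projective-planar graphs, \emph{European J. Combin.} 32 (2011), 495--509.

\bibitem{FS} H. Fleischner and M. Stiebitz, A solution to a colouring problem of P. Erd\H{o}s, \emph{Discrete Math.} 101 (1992), 39--48.

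\bibitem{Haggard} G. Haggard, Edmonds characterization of disc embeddings, \emph{Congr. Numer.} 19 (1977), 291--302.

\bibitem{HLM} F. Hoffman, S. C. Locke and A. D. Meyerowitz, A note on cycle double covers in Cayley graphs, \emph{Math. Pannon.} 2 (1991), 63--66.

\bibitem{Jaeger} F. Jaeger, A survey of the cycle double cover conjecture, \emph{Ann. Discrete Math.} 27 (1985), 1--12.

\bibitem{Kotzig} A. Kotzig, Eulerian lines in finite $4$-valent graphs and their transformations, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 219--230.

\bibitem{LPS} C. H. Li, C. E. Praeger and S. J. Song, Locally finite vertex-rotary maps and coset graphs with finite valency and finite edge multiplicity, arXiv:2202.07100.

\bibitem{Lovasz} L. Lov\'asz, A generalization of K\"onig's theorem, \emph{Acta Math. Acad. Sci. Hungar.} 21 (1970), 443--446.

\bibitem{OpenAI} OpenAI, A proof of the cycle double cover conjecture, July 2026.

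\bibitem{Oum} S. Oum, A proof of the cycle double cover conjecture by OpenAI: an exposition, arXiv:2607.16356.

\bibitem{Praeger} C. E. Praeger, An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to $2$-arc transitive graphs, \emph{J. London Math. Soc.} (2) 47 (1993), 227--239.

\bibitem{RZ} N. Robertson and X. Zha, Closed $2$-cell embeddings of graphs with no $V_8$-minors, \emph{Discrete Math.} 230 (2001), 207--213.

\bibitem{Thomason} A. G. Thomason, Hamiltonian cycles and uniquely edge colourable graphs, \emph{Ann. Discrete Math.} 3 (1978), 259--268.

\bibitem{Thomassen} C. Thomassen, Chords of longest cycles in cubic graphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 211--214.

\bibitem{Zha} X. Zha, The closed $2$-cell embeddings of $2$-connected doubly toroidal graphs, \emph{Discrete Math.} 145 (1995), 259--271.

\end{thebibliography}

\end{document}
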